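\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Ua}{\mathbf{U}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A sharp linear stability criterion for all smooth closed solutions of the VFE hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

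\begin{abstract}
The Vortex Filament Equation (VFE) and its higher-order analogues correspond to the flows of the focusing nonlinear Schr\"odinger (NLS) hierarchy. Assuming a conjecture about their linearizations, Ivey and Lafortune gave a sufficient condition for a closed finite-gap filament to be linearly unstable. We prove the conjecture and obtain a necessary and sufficient condition for exponential instability, valid for every smooth closed filament and every flow of the hierarchy. All Lyapunov exponents of the linearized flow, and the multiplicities of the nonzero ones, are computed from the AKNS Floquet discriminant. The norm of the linearized flow is determined up to a power of time. The proof rests on a completeness theorem for generalized squared eigenfunctions that needs no hypothesis on the spectrum, and it gives the same results for all smooth periodic solutions of the NLS hierarchy. Explicit growth rates are derived for the filament flow corresponding to the Hirota equation.
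\end{abstract}

Mathematics Subject Classification: 35Q55, 37K45, 37K20, 35Q35

\section{Introduction}

A thin tube of vorticity in an ideal fluid can be idealized as a moving space curve $\gamma$. If only the local part of its self-induced velocity is kept, the curve obeys the Vortex Filament Equation (VFE)
\begin{equation}\label{VFE}
\gamma_t=\gamma_x\times\gamma_{xx},
\end{equation}
where $x$ is arclength. Hasimoto \cite{Ha} combined the curvature $\kappa$ and torsion $\tau$ into the function $q=\kappa\exp(\ri\int^x\tau\,dx)$. With a suitable time-dependent phase, it solves the focusing NLS equation $q_t=\ri q_{xx}+\frac\ri2|q|^2q$. This correspondence extends to two infinite hierarchies of commuting flows \cite{LP,La}. For instance, the model of Fukumoto and Miyazaki \cite{FM} for a filament with axial flow,
\begin{equation}\label{FMeq}
\gamma_t=\gamma_{xxx}+\tfrac32|\gamma_{xx}|^2\gamma_x+b\,\gamma_x\times\gamma_{xx},
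\end{equation}
is carried to the Hirota equation. A closed filament thus has an AKNS linear system, whose Floquet discriminant $\Delta(\lambda)$ is conserved. The roots of $\Delta^2-4$ are called \emph{periodic points}.

Calini, Ivey, Keith and Lafortune \cite{CI11,CKL} found that the normal part of a solution of the linearized VFE solves the linearized NLS equation. Products of AKNS solutions, the \emph{squared eigenfunctions} \cite{FL,MO}, therefore give perturbations of filaments. Ivey and Lafortune \cite[Conjecture 4]{IL} conjectured the same relation for the $n$th flow of the hierarchy and checked it by computer for $n\le14$. From the conjecture they deduced that a closed finite-gap filament is unstable if a certain Abelian integral $\Omega_{n+1}$ is non-real at some periodic point \cite[Theorem 9]{IL}. They could not prove stability, because they had no completeness theorem for periodic squared eigenfunctions.

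The earlier results on this question that we know of concern special classes of solutions. Bases of squared eigenfunctions at finite-gap potentials are discussed in \cite{EFM,Kr} and, under simplifying assumptions on multiplicities, in the appendix of \cite{CI07}. Elliptic NLS solutions are analyzed in \cite{DS,DU}, and the Akhmediev breather in \cite{GSa,HP}. Aiki and Higaki \cite{AH} prove nonlinear orbital stability of the circular filament. For potentials of infinite genus, Kappeler and Topalov \cite{KT} construct action-angle coordinates on sets where the non-real periodic points are simple and the real ones are double. These sets contain no closed filament, since closure forces a real periodic point of multiplicity at least four.

In this article we solve the linear stability problem with no assumption on the spectrum. To each flow we attach a harmonic function $h$ on the Floquet spectral curve, which may have infinite genus. It is determined by $\Delta$ and the flow, and for the finite-gap solutions of \cite{IL} it is $\pm\Im\Omega_{n+1}$. Let $\sigma_*$ be the largest value of $2|h|$ at a periodic point. Our main result, Theorem \ref{main}, states that the solution operator $\mathcal S(t)$ of the linearization about any smooth closed filament satisfies
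\[
C^{-1}e^{\sigma_*t}\le\|\mathcal S(t)\|\le C(1+t)^d e^{\sigma_*t},\qquad t\ge0,
\]
in each Sobolev space $H^s$, $s=0,1,2,\dots$. The condition of \cite{IL} is thus necessary as well as sufficient for exponential instability, and it extends beyond finite-gap solutions. The theorem also gives the whole Lyapunov spectrum.

The article proceeds as follows. Section \ref{S2} fixes notation, and Section \ref{S3} proves the conjecture of \cite{IL}. In Section \ref{S4} we construct a complete set of solutions of the linearized NLS flows. Their growth is determined in Section \ref{S5}, which contains the main theorems. Section \ref{S6} gives examples for \eqref{FMeq}, and Section \ref{S7} discusses the scope of the results. Appendix \ref{App} contains the uniform bounds on $q$ and the construction of $h$.

\section{The VFE hierarchy}\label{S2}

We use the conventions of \cite{IL}. The facts recalled in this section can be found there and in \cite{LP,La,FT}.

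Let $(\T,\Ua_1,\Ua_2)$ be a natural frame along a unit-speed curve, and put $\Ua=\Ua_1+\ri\Ua_2$. Then $\T_x=\Re(\bar q\Ua)$ and $\Ua_x=-q\T$. We identify a vector field $X$ along the curve with the matrix of its components,
\[
X=\frac12\begin{pmatrix}-\ri a&v\\-\bar v&\ri a\end{pmatrix},\qquad a=X\cdot\T,\quad v=X\cdot\Ua .
\]
Then $X\cdot Y=-2\tr(XY)$ and $X\times Y=-[X,Y]$. These operations are extended bilinearly to $\mathfrak{sl}(2,\C)$. The normal part $X^\perp$ is the off-diagonal part, and for a real field we identify it with the scalar $v$. The fields $\T$ and $\T\times\T_x$ become
\[
\me_0=\frac12\begin{pmatrix}-\ri&0\\0&\ri\end{pmatrix},\qquad Q=\frac\ri2\begin{pmatrix}0&q\\\bar q&0\end{pmatrix}.
\]
We write $J=\T\times$. The arclength derivative of a vector field is $\nabla=\partial_x-\ad Q$, where $\partial_x$ acts on components. A field $X$ is \emph{locally arclength preserving} (LAP) if $\T\cdot\nabla X=0$, that is, if $a_x=\Re(\bar qv)$.

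The fields $\W_0=-\T$, $\W_1=Q$, $\W_2,\dots$ of the hierarchy are the coefficients of the formal series $\W=\sum z^n\W_n$ determined by
\begin{equation}\label{rec}
\D\W=0,\qquad \W\cdot\W=1,\qquad\text{where }\D=J-z\nabla .
\end{equation}
The first equation is the recursion $J\W_{n+1}=\nabla\W_n$. The second is Langer's choice of integration constants. The components $\alpha_n=\W_n\cdot\T$ and $\beta_n=\W_n\cdot\Ua$ are differential polynomials in $q,\bar q$. Multiplying $q$ by a constant phase leaves $\alpha_n$ unchanged and multiplies $\beta_n$ by that phase.

We study the general flow
\begin{equation}\label{flow}
\gamma_t=\sum_{n=0}^{m-1}b_n\W_n,\qquad b_n\in\R,\quad b_{m-1}\ne0,
\end{equation}
and encode it by the polynomial $p(\lambda)=\sum b_n(-\lambda)^{n+1}$. For \eqref{VFE} we have $p=\lambda^2$, and for \eqref{FMeq} we have $p=-\lambda^3+b\lambda^2$. The modified flows of \cite{IL}, obtained from the Sym formula at a point $\lambda_0$, are also of the form \eqref{flow}. In that case our spectral parameter is theirs minus $\lambda_0$.

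The natural frame can be chosen to rotate with angular velocity $-\sum b_n\W_{n+1}$. Then $q$ solves
\begin{equation}\label{NLS}
q_t=-\sum b_n\beta_{n+2},
\end{equation}
which is the compatibility condition of the AKNS system
\begin{equation}\label{AKNS}
\psi_x=U\psi,\quad\psi_t=V\psi,\qquad U=\lambda\me_0+Q,\quad V=\sum b_nV_{n+1},\quad V_n=-\sum_{j=0}^n(-\lambda)^{n-j}\W_j .
\end{equation}
Note that $\partial_x-\ad U=\nabla+\lambda J$. Let $\Psi(x,t,\lambda)$ be the fundamental matrix of \eqref{AKNS} with $\Psi(0,0,\lambda)=I$.

If $\gamma$ is closed of length $L$, then
\begin{equation}\label{qp}
q(x+L,t)=e^{\ri\theta}q(x,t)
\end{equation}
for a real constant $\theta$. Put $g=\diag(e^{\ri\theta/2},e^{-\ri\theta/2})$. Periodic vector fields along $\gamma$ correspond to matrices with $X(x+L)=gX(x)g^{-1}$, and we call such matrices \emph{quasiperiodic}.

From now on, $q$ is any smooth solution of \eqref{NLS} and \eqref{qp} defined for all real $t$. It need not come from a closed curve until Section \ref{S52}. All derivatives of $q$ are bounded on $\R^2$ (Lemma \ref{bounds}), and we use this without further mention. Constants $C$ may depend on $q$, on the flow and on a Sobolev index, but not on $t$.

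Since $U$ and $V$ are quasiperiodic, there is an entire matrix $M(\lambda)$ of determinant one such that
\begin{equation}\label{mono}
\Psi(x+L,t,\lambda)=g\,\Psi(x,t,\lambda)M(\lambda).
\end{equation}
The discriminant is $\Delta=\tr M$. We write $\ell(\mu)\ge0$ for the order of vanishing of $\Delta^2-4$ at $\mu$. For real $\lambda$ the matrices $\Psi$ and $M$ are unitary, so real periodic points have even multiplicity. For a closed curve $M(0)=\pm I$ and $M'(0)=0$, whence $\ell(0)\ge4$ (cf.\ \cite{GSc2}).

\section{Linearized equations for the two hierarchies}\label{S3}

Let $\omega$ be a LAP field with components $(a,v)$. We denote by $\delta_\omega\W_n$ the variation of the vector $\W_n\in\R^3$ when the curve is varied in the direction $\omega$. We denote by $\W_n'[v]$ the field whose components are the Fr\'echet derivatives $\alpha_n'[v]$, $\beta_n'[v]$ when $q$ is varied in the direction $v$. The linearizations of \eqref{flow} and \eqref{NLS} are
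\begin{align}
\omega_t&=\sum b_n\,\delta_\omega\W_n\qquad\text{(an equation in $\R^3$)},\label{LVFE}\\
v_t&=-\sum b_n\,\W_{n+2}'[v]^\perp.\label{LNLS}
\end{align}
The conjecture of \cite{IL} is that \eqref{LVFE} implies \eqref{LNLS}. We will use the fact that $\D$ is a derivation of the cross product, together with the following observation.

\begin{Lem}\label{uniq}
If a formal series $X=\sum_{j\ge0} z^jX_j$ satisfies $\D X=0$ and $X\cdot\W=0$, then $X=0$.
\end{Lem}
\begin{proof}
The first nonzero coefficient would satisfy both $\T\times X_j=0$ and $\T\cdot X_j=0$.
\end{proof}

\begin{Thm}\label{conj}
For every LAP field $\omega$ and every $n\ge0$,
\begin{equation}\label{key}
\delta_\omega\W_n+\W_{n+2}'[v]=\omega\times\W_{n+1}.
\end{equation}
Consequently, $\omega$ solves \eqref{LVFE} if and only if $v$ solves \eqref{LNLS} and
\begin{equation}\label{at}
a_t=-\sum b_n\,\alpha_{n+2}'[v].
\end{equation}
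Every solution of \eqref{LNLS} arises in this way, and it determines $\omega$ up to a constant multiple of $\T$.
\end{Thm}
\begin{proof}
Varying the curve in \eqref{rec} gives $\D(\delta_\omega\W)=-\nabla\omega\times\W$. Varying $q$ changes $Q$ by $Jv=J\omega$, so that
\begin{equation}\label{DW}
\D(\W'[v])=z\,(Jv)\times\W .
\end{equation}
We also have $\D(\omega\times\W)=(J\omega-z\nabla\omega)\times\W$. Hence $\D$ annihilates
\[
z^2\delta_\omega\W+\W'[v]-z\,\omega\times\W .
\]
Each of the three terms is orthogonal to $\W$, because $\W\cdot\W=1$. The sum vanishes by Lemma \ref{uniq}, and its coefficient of $z^{n+2}$ gives \eqref{key}.

The time derivatives of the components of $\omega$ are the components of $\omega_t+\sum b_n\W_{n+1}\times\omega$. So \eqref{key} turns \eqref{LVFE} into the pair \eqref{LNLS}, \eqref{at}. Finally, suppose that $v$ solves \eqref{LNLS}. Linearizing the identity $\partial_x\alpha_j=\Re(\bar q\beta_j)$ shows that \eqref{at} is compatible with $a_x=\Re(\bar qv)$. These two equations then determine $a$ up to a constant.
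\end{proof}

The NLS flows commute with each other and with phase rotation. They conserve the integrals $\int_0^L\alpha_j\,dx$, and they are Hamiltonian for the symplectic form
\[
\varpi(v,w)=\int_0^L Jv\cdot w\,dx
\]
(see \cite{LP,FT}). These facts are identities between differential polynomials that respect phase rotation, so they hold under the boundary condition \eqref{qp}. We need three consequences.
\begin{itemize}
\item[(H1)] Each $\W_j^\perp$ solves \eqref{LNLS}.
\item[(H2)] $\varpi(v,w)$ is constant for any two quasiperiodic solutions of \eqref{LNLS}.
\item[(H3)] $\int_0^L\alpha_j'[v]\,dx$ is constant for any quasiperiodic solution of \eqref{LNLS}.
\end{itemize}

\section{Squared eigenfunctions}\label{S4}

We now complexify \eqref{LNLS}. Let $\HH^s$, $s=0,1,2,\dots$, be the space of quasiperiodic off-diagonal complex matrices that are locally of class $H^s$. Its norm $\|\cdot\|_s$ is that of $H^s(0,L)$, and we omit $s$ when it is zero. The real elements of $\HH^s$ are those with values in $\mathfrak{su}(2)$.

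On the line, the linearized equation can be solved by diagonalizing the recursion operator \cite{Ya}. On the circle that operator is not defined on all fields, since it involves an antiderivative. We repair this by allowing a uniform stretching of the curve.

\subsection{The periodic recursion operator}

For $w\in\HH$, let $\widetilde w=w+a\T$, where $a$ is the unique periodic function of mean zero for which $\T\cdot\nabla\widetilde w=a_x+JQ\cdot w$ is constant. That constant is
\[
c(w)=L^{-1}\varpi(Q,w).
\]
At each time $t$ we define an operator with domain $\HH^1$ by
\[
\Lambda w=J\nabla\widetilde w=Jw_x+aQ .
\]
It commutes with the real structure, and it satisfies
\begin{equation}\label{id}
(\nabla+\lambda J)\widetilde w=c(w)\T+J(\lambda-\Lambda)w .
\end{equation}
Moreover $\varpi(\Lambda v,w)=-\int_0^L\nabla\widetilde v\cdot\widetilde w\,dx$ is antisymmetric in $v$ and $w$. Therefore
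\begin{equation}\label{sym}
\varpi(\Lambda v,w)=\varpi(v,\Lambda w).
\end{equation}
Let $R_\mu=R_\mu(t)$ be the generalized eigenspace of $\Lambda$ at $\mu$.

\begin{Pro}\label{riesz}
\begin{enumerate}
\item[(a)] The spectrum of $\Lambda$ is the zero set of $\Delta'$. The spaces $R_\mu$ are finite-dimensional and consist of smooth functions. They are mutually $\varpi$-orthogonal, and $\varpi$ is nondegenerate on each.
\item[(b)] All but finitely many eigenvalues form a real sequence $\lambda_n=2\pi n/L+O(1)$, $|n|>n_0$, and each $R_{\lambda_n}$ is a two-dimensional space of eigenvectors.
\item[(c)] Each $w\in\HH^s$ has a unique expansion $w=\sum w_\mu$ with $w_\mu\in R_\mu$, convergent in $\HH^s$. For $w_n\in R_{\lambda_n}(t)$ we have, uniformly in $t$,
\[
C^{-1}\sum_{|n|>n_0}|n|^{2s}\|w_n\|^2\le\Big\|\sum_{|n|>n_0}w_n\Big\|_s^2\le C\sum_{|n|>n_0}|n|^{2s}\|w_n\|^2 .
\]
\end{enumerate}
\end{Pro}
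\begin{proof}
We use the standard comparison of resolvents (cf.\ \cite[Ch.~V, \S4]{Ka}). The operator $\Lambda_0=J\partial_x$ is self-adjoint, with double eigenvalues $\nu_n=(2\pi n-\theta)/L$. The difference $\Lambda-\Lambda_0$ is bounded from $\HH$ to $\HH^1$, uniformly in $t$. Let $\dist(\lambda)$ be the distance from $\lambda$ to $\{\nu_n\}$, and let $r_0=\pi/(2L)$. If $\dist(\lambda)\ge r_0$, then $(1+|\nu_n|)|\lambda-\nu_n|\ge C^{-1}|\lambda|$ for all $n$. Thus $\|(\lambda-\Lambda_0)^{-1}(\Lambda-\Lambda_0)\|\le C/|\lambda|$. For large such $\lambda$, the Neumann series shows that $(\lambda-\Lambda)^{-1}$ exists, is compact, and satisfies
\[
\|(\lambda-\Lambda)^{-1}-(\lambda-\Lambda_0)^{-1}\|\le\frac{C}{|\lambda|\dist(\lambda)} .
\]

There are arbitrarily large circles $|\lambda|=r$ on which $\dist(\lambda)\ge r_0$. The spectral projections of $\Lambda$ and $\Lambda_0$ for their interiors differ by $O(r^{-1}\log r)$, which proves the expansion in $\HH$. The projections $\Pi_n$, $\Pi_n^0$ for the discs $|\lambda-\nu_n|<r_0$ satisfy $\|\Pi_n-\Pi_n^0\|\le C/|n|$. So $\Pi_n$ has rank two for $|n|>n_0$, with $n_0$ independent of $t$. Since the $\Pi_n^0$ are mutually orthogonal, we get $\sum\|\Pi_nw\|^2\le C\|w\|^2$. For $w_n$ in the range of $\Pi_n$ we also get
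\[
\Big\|\sum w_n\Big\|\le\Big\|\sum\Pi_n^0w_n\Big\|+C\sum\frac{\|w_n\|}{|n|}\le C\Big(\sum\|w_n\|^2\Big)^{1/2}.
\]

Generalized eigenvectors lie in the domain of every power of $\Lambda$, so they are smooth. By \eqref{sym}, different $R_\mu$ are $\varpi$-orthogonal. By completeness, $\varpi$ is then nondegenerate on each, so each has even dimension. Each disc with $|n|>n_0$ therefore contains a single eigenvalue, which is real by conjugation symmetry. Equation \eqref{sym} gives $\varpi(\Lambda w,w)=0$, so $\Lambda$ is scalar on any two-dimensional $R_\mu$. This proves (b), and (c) for $s=0$. The general case of (c) follows because $\|w\|+\|\Lambda^sw\|$ is equivalent to $\|w\|_s$, uniformly in $t$.

It remains to locate the spectrum. By \eqref{id}, $\mu$ is an eigenvalue exactly when there are a constant $c$ and a quasiperiodic $Y\ne0$ with
\[
(\nabla+\mu J)Y=c\T,\qquad\int_0^LY\cdot\T\,dx=0 .
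\]
The quasiperiodic solutions of $(\nabla+\mu J)Y=0$ are the matrices $\Psi G\Psi^{-1}$ with $G$ traceless and commuting with $M(\mu)$. One of them is $Y_*=\Psi(M-\frac12\Delta)\Psi^{-1}$, and variation of parameters gives $\int_0^LY_*\cdot\T\,dx=-2\Delta'(\mu)$. If $\Delta'(\mu)\ne0$, then $Y_*$ spans these solutions. Pairing the equation for $Y$ with $Y_*$ gives $c=0$, and then $Y=0$. If $\Delta'(\mu)=0$ and $Y_*\neq0$, we take $Y=Y_*$. If $Y_*=0$, then $M(\mu)=\pm I$, and we are imposing one linear condition on a three-dimensional space.
\end{proof}

\subsection{A complete set of solutions}

Let $c(\lambda)$ be a scalar and $G(\lambda)$ a traceless matrix, both meromorphic near $\mu$ and independent of $x,t$. We call the pair $(c,G)$ \emph{admissible} if $cM'+[M,G]$ is holomorphic at $\mu$. Set
\begin{equation}\label{Y}
Y=c\,\Psi_\lambda\Psi^{-1}+\Psi G\Psi^{-1}.
\end{equation}
From \eqref{AKNS} and \eqref{mono} we obtain
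\begin{gather}
(\nabla+\lambda J)Y=c\T,\qquad Y_t=[V,Y]+cV_\lambda,\label{Yeq}\\
g^{-1}Y(x+L)g-Y(x)=\Psi\,(cM'+[M,G])M^{-1}\Psi^{-1}.\label{Yper}
\end{gather}
Admissibility therefore means that the principal part of $Y$ at $\mu$ is quasiperiodic.

The second term of \eqref{Y} produces the squared eigenfunctions and their $\lambda$-derivatives. Such derivatives were used for the Akhmediev breather in \cite{GSa}. The first term is a nonisospectral symmetry of the kind introduced in \cite{OS}. For finite-gap solutions, period-preserving deformations with poles at critical points of the quasimomentum appear in \cite{GSc1}.

\begin{Thm}\label{complete}
Let $\widehat V=\sum(n+1)b_nV_n$. For every admissible pair,
\begin{equation}\label{sol}
v=\Res_{\lambda=\mu}\big(Y+t\,c\,\widehat V\big)^\perp
\end{equation}
is a quasiperiodic solution of \eqref{LNLS}. Every $w\in R_\mu(0)$ is the initial value of such a solution, with $(c,G)$ depending linearly on $w$.
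\end{Thm}
\begin{proof}
Put $Y_k=\Res(-\lambda)^kY$ and $c_k=\Res(-\lambda)^kc$. Form the series $\mathcal Y=\sum z^kY_k$ and $\mathfrak c=\sum z^kc_k$. By \eqref{Yeq}, $\nabla Y_k-JY_{k+1}=c_k\T$, which says that $\D\mathcal Y=JY_0-z\mathfrak c\T$. Differentiating \eqref{rec} in $z$ gives $z\D\W_z=J\W$ and $\W_z\cdot\W=0$. Hence \eqref{DW} and Lemma \ref{uniq} yield
\[
\W'[Y_0^\perp]=z\,\mathcal Y\times\W+z^3\mathfrak c\,\W_z .
\]
The coefficient of $z^{n+2}$ is
\[
\W_{n+2}'[Y_0^\perp]=\sum_{j+k=n+1}Y_k\times\W_j+\sum_{j+k=n}j\,c_k\W_j .
\]
The residue of the time equation in \eqref{Yeq} is
\[
\partial_tY_0=\sum_nb_n\Big(\sum_{j+k=n+1}\W_j\times Y_k+\sum_{j+k=n}(n+1-j)\,c_k\W_j\Big).
\]
Combining the two, we find
\[
\partial_tY_0+\sum_n b_n\W_{n+2}'[Y_0^\perp]=\sum_n(n+1)b_n\sum_{j+k=n}c_k\W_j=-\Res(c\widehat V).
\]
By (H1), the normal part of the right side is itself a solution of \eqref{LNLS}. So \eqref{sol} solves \eqref{LNLS}, and it is quasiperiodic by \eqref{Yper}.

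Now let $w\in R_\mu(0)$. The function $u(\lambda)=(\lambda-\Lambda)^{-1}w$ is rational in $\lambda$, with residue $w$ at $\mu$. Take $c(\lambda)=c(u(\lambda))$ and $G(\lambda)=\widetilde u(\lambda)|_{x=0}$. At $t=0$ the difference $Y-\widetilde u$ vanishes at $x=0$, and by \eqref{id} it satisfies $(\nabla+\lambda J)(Y-\widetilde u)=-Jw$. It is therefore entire in $\lambda$. Thus $Y$ has the quasiperiodic principal part $\widetilde u$, the pair is admissible, and $v(0)=w$.
\end{proof}

\begin{Lem}\label{mean}
For an admissible pair, the principal part of $\int_0^LY\cdot\T\,dx$ at $\mu$ is independent of $t$. If it vanishes, then at each time $\Res Y^\perp$ lies in $R_\mu(t)$ and determines the principal part of $Y$.
\end{Lem}
\begin{proof}
Differentiating the compatibility condition of \eqref{AKNS} in $\lambda$ gives $(\nabla+\lambda J)V_\lambda=[\me_0,V]$. Together with \eqref{Yeq}, this gives $(Y\cdot\T)_t=(Y\cdot V_\lambda)_x$. The first claim follows from \eqref{Yper}. If the principal part vanishes, put $u_j=\Res(\lambda-\mu)^jY^\perp$. Then \eqref{Yeq} and \eqref{id} show that $\Res(\lambda-\mu)^jY=\widetilde u_j$ and $(\Lambda-\mu)u_j=u_{j+1}$. Since $u_j=0$ for large $j$, the other claims follow.
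\end{proof}

\begin{Cor}\label{high}
For each smooth quasiperiodic initial value $w$, equation \eqref{LNLS} has a unique smooth quasiperiodic solution $S(t)w$. It is a convergent sum of solutions \eqref{sol}. The operator $S(t)$ extends boundedly to every $\HH^s$. On the closed span of the spaces $R_{\lambda_n}(0)$, $|n|>n_0$, it satisfies $\|S(t)w\|_s\le C(1+|t|)\|w\|_s$.
\end{Cor}
\begin{proof}
Let $w_n\in R_{\lambda_n}(0)$. The pair constructed in Theorem \ref{complete} has a simple pole, and the solution is $Z_n^\perp+t\,c(w_n)\widehat V(\lambda_n)^\perp$, where
\[
\partial_tZ_n=[V(\lambda_n),Z_n]+c(w_n)V_\lambda(\lambda_n),\qquad Z_n(0)=\widetilde w_n .
\]
By \eqref{sym}, $\lambda_n^m c(w_n)=L^{-1}\varpi(\Lambda^mQ,w_n)$, so $|c(w_n)|\le C|n|^{-m}\|w_n\|$. The polynomials $V_\lambda$ and $\widehat V$ have degree $m-1$, and $V(\lambda_n)\in\mathfrak{su}(2)$. Hence
\[
\|Z_n(t)\|\le C(1+|t|)\|w_n\|,\qquad\|c(w_n)\widehat V(\lambda_n)\|_s\le C|n|^{-1}\|w_n\| .
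\]
By Lemma \ref{mean}, $Z_n^\perp(t)\in R_{\lambda_n}(t)$. We can therefore sum over $n$ using Proposition \ref{riesz}(c), which gives the stated bound. The remaining $R_\mu$ span a finite-dimensional space, so existence and boundedness follow.

For uniqueness, let $u$ be a solution with $u(0)=0$. Apply Theorem \ref{complete} with $t_0$ as the initial time. By (H2), $u(t_0)$ is $\varpi$-orthogonal to every $R_\mu(t_0)$, so it vanishes.
\end{proof}

\section{Linear stability}\label{S5}

Only finitely many spaces $R_\mu$ remain to be examined. To treat them we need a substitute for the Abelian integrals of finite-gap theory.

Let $\Sigma$ be the normalization of the curve $\rho+\rho^{-1}=\Delta(\lambda)$, with points $P=(\lambda,\rho)$ and involution $\iota(\lambda,\rho)=(\lambda,\rho^{-1})$. It is a possibly disconnected double cover of $\C$, branched at the periodic points of odd multiplicity. The following result is proved in Appendix \ref{AppFl}. The norm of a $2\times2$ matrix in it is the operator norm.

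\begin{Pro}\label{harm}
There is a unique real harmonic function $h$ on $\Sigma$ such that
\begin{enumerate}
\item[(i)] $h\circ\iota=-h$ and $h(\bar\lambda,\bar\rho)=h(\lambda,\rho)$;
\item[(ii)] $|h|$ is bounded by a polynomial in $|\lambda|$;
\item[(iii)] for some $r>0$, the function $h-\frac12\Im p(\lambda)$ is bounded on $\{\Im\lambda\ge r,\ |\rho|>1\}$.
\end{enumerate}
For all $P\in\Sigma$ and $t\in\R$,
\begin{equation}\label{BA}
\big\|\Psi(0,t,\lambda)\,(M(\lambda)-\rho^{-1})\big\|\le2\exp\big(\tfrac12L|\Im\lambda|+t\,h(P)\big).
\end{equation}
When $\rho^2\neq1$, the solution of \eqref{AKNS} with Floquet multiplier $\rho$ has exponential growth rate exactly $h(P)$ in $t$.
\end{Pro}

By uniqueness, $h$ depends only on $\Delta$ and $p$, and it is linear in $p$. For a finite-gap solution of the $(n+1)$st NLS flow, the Baker eigenfunction in \cite[Appendix A]{IL} has growth rate $-\Im\Omega_{n+1}$. In that case $|h|=|\Im\Omega_{n+1}|$.

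For a periodic point $\mu$ and a point $P$ above it, we define
\[
\sigma(\mu)=2|h(P)|,\qquad\sigma_*=\max\{\sigma(\mu):\Delta(\mu)^2=4\}.
\]
By (i), $\sigma(\bar\mu)=\sigma(\mu)$, and $\sigma$ vanishes at real points and at branch points. So $\sigma(\mu)>0$ is possible only at non-real periodic points of even multiplicity. These are zeros of $\Delta'$, and by Proposition \ref{riesz} there are finitely many of them.

\subsection{The NLS hierarchy}

In what follows $t\ge0$ and $R_\mu=R_\mu(0)$. We write $E^\varpi$ for the $\varpi$-orthogonal complement of a subspace $E$.

\begin{Lem}\label{local}
Let $\Delta'(\mu)=0$ and $\ell=\ell(\mu)$. The following estimates hold in every $\HH^s$.
\begin{enumerate}
\item[(a)] If $\ell=0$, solutions starting in $R_\mu$ are $O(1+t)$. If $\ell>0$, they are $O((1+t)^{3\ell}e^{\sigma(\mu)t})$. If $\mu$ is real, they are $O((1+t)^{\max(1,\ell/2-1)})$.
\item[(b)] Suppose that $\ell=2k>0$ and $\sigma(\mu)>0$. Then there is a $k$-dimensional isotropic subspace $E_\mu\subset R_\mu$ whose solutions are $O((1+t)^{k-1}e^{-\sigma(\mu)t})$. One nonzero solution among them is $O(e^{-\sigma(\mu)t})$. Solutions starting in $R_\mu\cap E_\mu^\varpi$ are $O(1+t)$.
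\end{enumerate}
\end{Lem}
\begin{proof}
Choose $P$ above $\mu$ with $h(P)\ge0$. Take a local coordinate $\zeta$ at $P$, with $\lambda=\mu+\zeta$ if $\ell$ is even and $\lambda=\mu+\zeta^2$ if $\ell$ is odd. Then $\rho-\rho^{-1}$ vanishes at $\zeta=0$ to order $k=\ell/2$ or $k=\ell$, respectively. We work on a small closed disc in which it has no other zero.

Divide a column of $M-\rho^{\mp1}$ by a suitable power of $\zeta$. This gives holomorphic, nowhere vanishing eigenvectors $\xi_\pm$ of $M$, with eigenvalues $\rho^{\pm1}$. Let $D=\det(\xi_+,\xi_-)$. For any vector $u$,
\begin{equation}\label{proj}
(M-\rho^{-1})u=(\rho-\rho^{-1})D^{-1}\det(u,\xi_-)\,\xi_+ .
\end{equation}
So $D$ vanishes at $\zeta=0$ to order at most $k$. If $\mu$ is real then $D(0)\ne0$, because $\xi_+$ and $\xi_-$ are Hermitian-orthogonal for real $\lambda$.

Let $H$ be holomorphic on the disc with $\Re H=h$, and put $\phi_\pm=e^{\mp tH}\Psi\xi_\pm$. By \eqref{BA}, these vectors are bounded uniformly in $t$ when $x=0$ and $\zeta$ lies on the boundary circle. By the maximum principle, they are bounded on the whole disc. The spatial AKNS equation extends the bound to $0\le x\le L$ and to all $x$-derivatives.

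With $\Phi=(\phi_+,\phi_-)$ and $\Xi=(\xi_+,\xi_-)$ we have $\Psi=\Phi\diag(e^{tH},e^{-tH})\Xi^{-1}$. Let $(c,G)$ be admissible, and put $\widehat G=\Xi^{-1}(G\Xi-c\,\Xi_\lambda)$. Substitution in \eqref{Y} gives
\begin{equation}\label{split}
Y=Y^0+D^{-2}\big(A_+e^{2tH}\phi_+^{[2]}+A_-e^{-2tH}\phi_-^{[2]}\big),
\end{equation}
where
\begin{gather*}
Y^0=c\,\Phi_\lambda\Phi^{-1}+\Phi\diag(\widehat G_{11}+tcH_\lambda,\ \widehat G_{22}-tcH_\lambda)\Phi^{-1},\\
A_\pm=\det(G\xi_\mp-c\,\partial_\lambda\xi_\mp,\ \xi_\mp),\qquad
\phi^{[2]}=\begin{pmatrix}-\phi_1\phi_2&\phi_1^2\\-\phi_2^2&\phi_1\phi_2\end{pmatrix}.
\end{gather*}
Differentiate $M\xi_\mp=\rho^{\mp1}\xi_\mp$ in $\lambda$, and use \eqref{proj} and its analogue for $M-\rho$. This gives
\[
\det\big((cM'+[M,G])\xi_\mp,\ \xi_\mp\big)=\pm(\rho-\rho^{-1})A_\pm .
\]
By admissibility, $A_\pm$ has a pole of order at most $k$.

We compute the residue in \eqref{sol} as a residue in $\zeta$, with a factor $\frac12$ when $\ell$ is odd. On a fixed smaller circle $Y^0=O(1+t)$, by Cauchy's estimate for $\Phi_\lambda$. So $Y^0$ and $tc\widehat V$ contribute $O(1+t)$. The coefficients $D^{-2}A_\pm$ have poles of order at most $3k$, or at most $k$ if $\mu$ is real. The $j$th $\zeta$-derivative of $e^{\pm2tH}\phi_\pm^{[2]}$ at $0$ is $O((1+t)^je^{\pm2th(P)})$. This proves (a).

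For (b), the principal part of $A_+$ depends linearly on $w\in R_\mu$ and lies in a space of dimension $k$. It therefore vanishes on a subspace $Z\subset R_\mu$ of codimension at most $k$. Adding a holomorphic traceless matrix to $G$ does not change \eqref{sol}. Since $\xi_-\ne0$, such an addition can change $A_+$ by any holomorphic germ. For $w\in Z$ we may thus assume that $A_+\equiv0$, and \eqref{split} then shows that the solution is $O(1+t)$.

Next take $c=0$ and $G=\zeta^{-j}\xi_-^{[2]}$, with $1\le j\le k$. These pairs are admissible, because $[M,G]=(\rho^{-2}-1)GM$. Here $Y=\zeta^{-j}e^{-2tH}\phi_-^{[2]}$, whose principal part has coefficients of size $O((1+t)^{j-1}e^{-\sigma(\mu)t})$. The conserved principal part in Lemma \ref{mean} tends to zero, so it vanishes. By that lemma, the initial values of these $k$ solutions lie in $R_\mu$ and are linearly independent. Let $E_\mu$ be their span.

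Letting $t\to\infty$ in (H2) gives $\varpi(E_\mu,E_\mu)=\varpi(E_\mu,Z)=0$. Since $\varpi$ is nondegenerate on $R_\mu$, a count of dimensions gives $Z=R_\mu\cap E_\mu^\varpi$.
\end{proof}

\begin{Thm}\label{NLSthm}
Let $q$ be any smooth solution of \eqref{NLS} and \eqref{qp}, and let $s\ge0$ be an integer. Consider the real solutions of \eqref{LNLS} in $\HH^s$.
\begin{enumerate}
\item[(a)] There are constants $C$ and $d$ such that
\[
C^{-1}e^{\sigma_*t}\le\|S(t)\|\le C(1+t)^de^{\sigma_*t},\qquad t\ge0 .
\]
If the non-real periodic points are simple and the real ones have multiplicity at most four, then $\|S(t)\|\le C(1+t)$.
\item[(b)] For every nonzero solution, the limit $\chi=\lim_{t\to\infty}t^{-1}\log\|v(t)\|_s$ exists. It equals $0$, or $\pm\sigma(\mu)$ for some periodic point $\mu$.
\item[(c)] For $r>0$, the codimension of the space of solutions with $\chi<r$ and the dimension of the space of solutions with $\chi\le-r$ are both equal to
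\[
\sum\ell(\mu),
\]
the sum being over the periodic points with $\Im\mu>0$ and $\sigma(\mu)\ge r$.
\end{enumerate}
\end{Thm}
\begin{proof}
Since $S(t)$ commutes with the real structure, we may work with complex solutions and complex dimensions. The upper bounds in (a) follow from Corollary \ref{high} and Lemma \ref{local}(a). All lower bounds will come from (H2), in the form
\begin{equation}\label{dual}
|\varpi(w,u)|\le C\,\|S(t)w\|\,\|S(t)u\| .
\end{equation}
If $\sigma_*>0$, take for $u$ a nonzero initial value whose solution is $O(e^{-\sigma_*t})$, and take a smooth $w$ with $\varpi(w,u)\ne0$. If $\sigma_*=0$, take any smooth $u,w$ with $\varpi(w,u)\ne0$. This proves (a).

Let $E$ be the sum of the spaces $E_\mu$. It is finite-dimensional and isotropic. By Corollary \ref{high} and Lemma \ref{local}, solutions starting in $E^\varpi$ are polynomially bounded. There are three cases for an initial value $w\neq0$.

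Suppose first that $w\notin E^\varpi$. Let $r$ be the largest $\sigma(\mu)$ for which $\varpi(w,E_\mu)\ne0$. Every component of the solution is bounded by a polynomial times $e^{rt}$. Inequality \eqref{dual}, with $u\in E_\mu$, gives the matching lower bound. So $\chi=r$.

Suppose next that $w\in E^\varpi\setminus E$. Since $(E^\varpi)^\varpi=E$, some $u\in E^\varpi$ has $\varpi(w,u)\ne0$. Both solutions are polynomially bounded, and \eqref{dual} gives $\chi=0$.

Suppose finally that $w\in E$. Let $r$ be the smallest $\sigma(\mu)$ for which $w_\mu\ne0$. Lemma \ref{local}(b) gives an upper bound, and \eqref{dual} with $u\in R_\mu$ gives a lower bound. Together they show that $\chi=-r$.

This proves (b). It also shows that $\{\chi\le-r\}=\bigoplus_{\sigma(\mu)\ge r}E_\mu$, and that $\{\chi<r\}$ is the $\varpi$-orthogonal complement of this space. Since $\dim E_\mu+\dim E_{\bar\mu}=\ell(\mu)$, we obtain (c).
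\end{proof}

\subsection{Extension to closed filaments}\label{S52}

We can now state the main result.

\begin{Thm}\label{main}
Let $\gamma$ be any smooth closed solution of \eqref{flow}, defined for all time. Then \eqref{LVFE} has a bounded solution operator $\mathcal S(t)$ on the periodic LAP fields of class $H^s$, for each integer $s\ge0$. Statements (a), (b) and (c) of Theorem \ref{NLSthm} hold with $\mathcal S(t)$ and $\omega$ in place of $S(t)$ and $v$.

In particular, $\gamma$ has an exponentially growing periodic LAP perturbation if and only if $h\ne0$ at some periodic point. Otherwise every such perturbation grows at most polynomially.
\end{Thm}
\begin{proof}
A periodic LAP field is determined by its normal part $v$ and the mean $a_0$ of its tangential component. The only constraint is $\varpi(Q,v)=0$, and it is preserved by (H1) and (H2), since $Q=\W_1$. The norm of $\omega$ in $H^s$ is equivalent to $\|v\|_s+|a_0|$, uniformly in $t$. By Theorem \ref{conj} and (H3), the evolution is
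\[
v(t)=S(t)v(0),\qquad a_0(t)=a_0(0)+t\,I(v),\qquad I(v)=-\frac1L\sum b_n\int_0^L\alpha_{n+2}'[v]\,dx .
\]
Integration by parts shows that the constant $I(v)$ satisfies $|I(v)|\le C\|v(t)\|$ for every $t$. The upper bounds in (a) follow.

If $\chi(v)\ge0$, then $\omega$ has the same exponent as $v$. If $v$ decays or is zero, then $I(v)=0$. In that case $\omega$ has the exponent of $v$ when $a_0=0$, and exponent zero when $a_0\neq0$. This proves (b) and the statement about dimensions in (c).

A closed curve has $Q\ne0$, and $\|Q(t)\|$ is constant, so $Q\notin E$. Hence no functional $\varpi(\cdot,u)$ with $0\ne u\in E$ vanishes on the hyperplane $\varpi(Q,\cdot)=0$. The codimensions in (c) are therefore unchanged by the constraint, and so is the lower bound in (a) when $\sigma_*>0$. When $\sigma_*=0$, that bound is given by the solution $\omega=\T$.
\end{proof}

\section{Examples}\label{S6}

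We consider \eqref{FMeq}, for which $p=-\lambda^3+b\lambda^2$. In each example, $h$ is identified by checking conditions (i)--(iii) of Proposition \ref{harm}.

\subsection*{Filaments isospectral to a multiply covered circle}

The unit circle covered $N$ times has $\Delta=2\cos(\pi Ny)$ and $\rho=e^{-\ri\pi Ny}$, where $y^2=\lambda^2+1$. The polynomial part of $p/y$ at infinity is $-\lambda^2+b\lambda+\frac12$, so
\[
h=\tfrac12\Im\big((-\lambda^2+b\lambda+\tfrac12)\,y\big).
\]
The multiple periodic points in the upper half-plane are the double points $\mu_j=\ri\sqrt{1-j^2/N^2}$, $1\le j<N$. Each contributes, twice, the Lyapunov exponent
\[
\sigma(\mu_j)=|b|\,\frac jN\sqrt{1-\frac{j^2}{N^2}} .
\]
For the circle itself, these rates can also be found by Fourier series. Theorem \ref{main} shows that they are the positive exponents of \emph{every} closed filament with this discriminant. Such a filament is exponentially unstable exactly when $N\ge2$ and $b\ne0$.

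In the same way, Theorem \ref{NLSthm} shows that a spatially periodic NLS breather with any number of modes has the Lyapunov spectrum of the plane wave to which it is isospectral. This agrees with the instability of the Akhmediev breather found in \cite{GSa}.

\subsection*{Genus one filaments}

Suppose that $\Sigma$ is the curve $y^2=\prod_{j=1}^2(\lambda-z_j)(\lambda-\bar z_j)$, as it is for the elastic rods considered in \cite{IL}. On the sheet in condition (iii) we take $y=\lambda^2-k_0\lambda+O(1)$, where $k_0=\Re(z_1+z_2)$. Then $p=(b-k_0-\lambda)y+k_1\lambda+O(1)$ for a real constant $k_1$. By \eqref{rho} below, $L^{-1}\log|\rho|$ is the harmonic function belonging to the polynomial $\lambda$. Therefore
\[
h=\tfrac12\Im\big((b-k_0-\lambda)y\big)+k_1L^{-1}\log|\rho| .
\]
The last term vanishes at periodic points, so
\[
\sigma(\mu)=\big|\Im\big((b-k_0-\mu)\,y(\mu)\big)\big| .
\]
By Theorem \ref{main}, there are no other positive growth rates.

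\subsection*{Dependence on the axial flow}

For any closed curve, $h=h_3+bh_2$, where $h_j$ belongs to the polynomial $(-\lambda)^j$. Suppose that the curve is exponentially unstable under the VFE, so that $h_2\ne0$ at some periodic point. Then it is exponentially unstable under \eqref{FMeq} for every $b$, with at most one exception. If the curve has just one conjugate pair of non-real periodic points of even multiplicity, the exception does occur. It is $b=-h_3(P)/h_2(P)$, where $P$ lies above either point.

\section{Discussion and Conclusions}\label{S7}

We have shown that the Floquet discriminant decides the linear stability of every smooth closed solution of the VFE hierarchy, and of every smooth periodic solution of the focusing NLS hierarchy. The linearized equation is solved by the modes \eqref{sol}, which are indexed by the critical points of $\Delta$. Only those critical points that are also non-real periodic points can produce exponential growth. The Lyapunov spectrum is therefore the same for all solutions with a given discriminant, including a torus and the orbits homoclinic to it.

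Stability here means the absence of exponential growth, and boundedness cannot be expected in general. For example, tilting a circle that translates under the VFE gives a perturbation that grows linearly. The circle satisfies the hypothesis for the bound $C(1+t)$ in Theorem \ref{main}, so that bound is optimal. We have not tried to optimize the power $d$ at more degenerate periodic points. Our theorems concern the linearized flow only, and we make no claim about nonlinear stability.

\appendix
\section{Estimates for the NLS Hierarchy}\label{App}

\subsection{Uniform Bounds}

We include the usual argument from conservation laws.

\begin{Lem}\label{bounds}
All derivatives of a smooth solution of \eqref{NLS} and \eqref{qp} are bounded on $\R^2$.
\end{Lem}
\begin{proof}
Give $q$, $\bar q$ and $\partial_x$ weight one. By \eqref{rec}, $\alpha_n$ has weight $n$, the linear part of $\beta_j$ is $\ri(-\ri\partial_x)^{j-1}q$, and $\alpha_n=\frac12\sum_{j=1}^{n-1}\W_j\cdot\W_{n-j}$ for $n\ge2$. So the conserved integral of $\alpha_{2k+2}$ equals $(k+\frac12)\|\partial_x^kq\|_{L^2}^2$ plus a remainder. The remainder consists of integrals of monomials of degree at least four, with at most $2k-2$ derivatives in all.

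For $k=0$ there is no remainder. For $k=1$ it is bounded by $C\|q\|_{L^4}^4\le C\|q\|_{H^1}\|q\|_{L^2}^3$. For $k\ge2$, we integrate by parts until no factor has more than $k-1$ derivatives. At most two factors then have exactly $k-1$, so the remainder is bounded by a polynomial in $\|q\|_{H^{k-1}}$. By induction, all Sobolev norms are bounded in time. Time derivatives are then bounded by \eqref{NLS}.
\end{proof}

\subsection{Floquet Solutions}\label{AppFl}

\begin{Lem}\label{ricc}
There are constants $r,C>0$ with the following property. For $\Im\lambda\ge r$, the matrix $M(\lambda)$ has an eigenvalue with $|\rho|>1$ and
\begin{equation}\label{rho}
\big|\log|\rho|-\tfrac12L\Im\lambda\big|\le C .
\end{equation}
The corresponding Floquet solution $\psi$ of \eqref{AKNS} satisfies
\[
\Big|\log\frac{|\psi(0,t)|}{|\psi(0,0)|}-\frac t2\Im p(\lambda)\Big|\le C(1+|t|).
\]
\end{Lem}
\begin{proof}
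For any solution, the ratio $\eta=\psi_2/\psi_1$ satisfies $\eta_x=\frac\ri2\bar q+\ri\lambda\eta-\frac\ri2q\eta^2$. If $\Im\lambda\ge1+\sup|q|$, the disc $|\eta|\le1$ is forward invariant in $x$. It is also preserved by $g$. At each time, the monodromy therefore has a fixed point in this disc. Since $\partial_x\log\psi_1=\frac\ri2(q\eta-\lambda)$, the corresponding multiplier satisfies $|\rho|>1$ and \eqref{rho}. Only one multiplier has modulus greater than one, so its Floquet solution has $|\eta|\le1$ for all $x$ and $t$.

The function $|\eta_t|$ is periodic in $x$, and
\[
(\eta_t)_x=\ri(\lambda-q\eta)\eta_t+\tfrac\ri2(\bar q_t-q_t\eta^2).
\]
Evaluating at a maximum of $|\eta_t|$ gives $|\eta_t|\le\sup|q_t|$.

Now let $f=\partial_t\log\psi_1=V_{11}+V_{12}\eta$. The equation $\eta_t=V_{21}-2V_{11}\eta-V_{12}\eta^2$ gives
\[
f^2+\det V=-V_{12}\eta_t .
\]
The matrix $-V$ is the polynomial part of $p(\lambda)\W$ at $z=-1/\lambda$. Hence $V=p\,\me_0+O(|\lambda|^{m-1})$, and \eqref{rec} gives $4\det V=V\cdot V=p^2+O(|\lambda|^{m-1})$. It follows that
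\[
(f+\tfrac\ri2p)(f-\tfrac\ri2p)=O(|\lambda|^{m-1}),\qquad f-\tfrac\ri2p=-\ri p+O(|\lambda|^{m-1}).
\]
For large $r$ we conclude that $f=-\frac\ri2p+O(|\lambda|^{-1})$, uniformly in $x$ and $t$. It remains to integrate $\Re f$ in $t$ and use $|\psi_1|\le|\psi|\le\sqrt2|\psi_1|$.
\end{proof}

We use the Phragm\'en--Lindel\"of principle in the following form.

\begin{Lem}\label{PL}
Let $u$ be subharmonic in the upper half-plane and bounded above by a polynomial in $|\lambda|$. Suppose that $u$ is bounded above for $\Im\lambda\ge r$, and that $\limsup u\le0$ at every real point. Then $u\le0$.
\end{Lem}
\begin{proof}
The Phragm\'en--Lindel\"of theorem for the strip $0<\Im\lambda<r$ shows that $u$ is bounded above there. The maximum principle for subharmonic functions bounded above in a half-plane then gives $u\le0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harm}]
We exploit the subharmonicity of growth rates in the spectral parameter, an idea familiar from \cite{CS}.

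\emph{Uniqueness.} Over the real axis $\bar\rho=\rho^{-1}$, so (i) forces $h=0$ there. If $h$ and $\tilde h$ both satisfy (i)--(iii), then $|h-\tilde h|$ is a continuous function of $\lambda$ alone. It is subharmonic away from the branch points, and hence everywhere. Lemma \ref{PL} and (i) give $h=\tilde h$.

\emph{Existence.} Write $F=\Psi(0,t,\lambda)$, $A=M-\rho^{-1}$ and $B_t(P)=FA$. By \eqref{mono}, $FMF^{-1}$ is $g^{-1}$ times the spatial transfer matrix over one period at time $t$. The Hermitian part of $U$ has norm $\frac12|\Im\lambda|$, so $\|FMF^{-1}\|$ and $|\rho^{\pm1}|$ are at most $e^{L|\Im\lambda|/2}$. Since $\rho-\rho^{-1}$ is an eigenvalue of $A$, we have for all $t$
\begin{equation}\label{two}
|\rho-\rho^{-1}|\le\|FAF^{-1}\|\le2e^{L|\Im\lambda|/2}.
\end{equation}
The adjugate of $B_t(\iota P)$ is $-AF^{-1}$, and a $2\times2$ matrix has the same norm as its adjugate. As $A$ has rank at most one, it follows that
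\begin{equation}\label{prod}
\|B_t(P)\|\,\|B_t(\iota P)\|=\|FA\|\,\|AF^{-1}\|=\|A\|\,\|FAF^{-1}\| .
\end{equation}

For $t\ge1$, the functions $u_t=t^{-1}\log\|B_t\|$ are subharmonic on $\Sigma$ and bounded above by $C(1+|\lambda|)^m$. They are invariant under $(\lambda,\rho)\mapsto(\bar\lambda,\bar\rho)$, because the coefficients of $U$ and $V$ lie in $\mathfrak{su}(2)$. By \eqref{two} and \eqref{prod}, $u_t+u_t\circ\iota\to0$ in $L^1_{\rm loc}$ as $t\to\infty$. In particular the family $u_t$ is bounded in $L^1_{\rm loc}$.

A sequence of subharmonic functions that is locally uniformly bounded above and bounded in $L^1_{\rm loc}$ has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem 4.1.9]{Ho}. Let $h$ be such a limit of $u_t$ as $t\to\infty$. Then $h=-h\circ\iota$ is also superharmonic, so it is harmonic. It satisfies (i) and (ii).

The columns of $B_t(P)$ are multiples of the Floquet solution with multiplier $\rho$. Thus Lemma \ref{ricc} gives
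\begin{equation}\label{asy}
\Big|\log\frac{\|B_t(P)\|}{\|A\|}-\frac t2\Im p(\lambda)\Big|\le C(1+|t|),\qquad\Im\lambda\ge r,\quad|\rho|>1 .
\end{equation}
Dividing by $t$ and passing to the limit proves (iii).

\emph{The bound \eqref{BA}.} Fix $t\in\R$. In the upper half-plane define
\[
u(\lambda)=\max_{P\text{ above }\lambda}\big(\log\|B_t(P)\|-t\,h(P)\big)-\tfrac12L\Im\lambda-\log2 .
\]
This function is subharmonic, the branch points being removable, and it is bounded above by a polynomial. On the real axis $F$ is unitary and $h=0$, so $u\le0$ there. For $\Im\lambda\ge r$ it is bounded above. On the sheet $|\rho|>1$ this follows from \eqref{two}, \eqref{asy} and (iii), and on the other sheet we use \eqref{prod} as well. Lemma \ref{PL} gives $u\le0$. This is \eqref{BA} for $\Im\lambda\ge0$, and the rest follows by symmetry.

Finally, let $\rho^2\ne1$. Combining \eqref{BA} at $\iota P$ with \eqref{two} and \eqref{prod} bounds $e^{-th(P)}\|B_t(P)\|$ below by a positive constant. So the growth rate of the Floquet solution is exactly $h(P)$.
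\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AH} M. Aiki and M. Higaki, An Arnold-type stability analysis of vortex filaments, arXiv:2610.29353.
\bibitem{CI07} A. Calini and T. Ivey, Finite-gap solutions of the vortex filament equation: isoperiodic deformations, \emph{J. Nonlinear Sci.} 17 (2007), 527--567.
\bibitem{CI11} A. Calini and T. Ivey, Stability of small-amplitude torus knot solutions of the localized induction approximation, \emph{J. Phys. A} 44 (2011), 335204.
\bibitem{CKL} A. Calini, S. F. Keith and S. Lafortune, Squared eigenfunctions and linear stability properties of closed vortex filaments, \emph{Nonlinearity} 24 (2011), 3555--3583.
\bibitem{CS} W. Craig and B. Simon, Subharmonicity of the Lyaponov index, \emph{Duke Math. J.} 50 (1983), 551--560.
\bibitem{DS} B. Deconinck and B. L. Segal, The stability spectrum for elliptic solutions to the focusing NLS equation, \emph{Physica D} 346 (2017), 1--19.
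\bibitem{DU} B. Deconinck and J. Upsal, The orbital stability of elliptic solutions of the focusing nonlinear Schr\"odinger equation, \emph{SIAM J. Math. Anal.} 52 (2020), 1--41.
\bibitem{EFM} N. Ercolani, M. G. Forest and D. W. McLaughlin, Geometry of the modulational instability III, \emph{Physica D} 43 (1990), 349--384.
\bibitem{FT} L. D. Faddeev and L. A. Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.
\bibitem{FL} M. G. Forest and J.-E. Lee, Geometry and modulation theory for the periodic nonlinear Schr\"odinger equation, IMA Vol. Math. Appl. 2, Springer, 1986.
\bibitem{FM} Y. Fukumoto and T. Miyazaki, Three-dimensional distortions of a vortex filament with axial velocity, \emph{J. Fluid Mech.} 222 (1991), 369--416.
\bibitem{GSa} P. G. Grinevich and P. M. Santini, The linear and nonlinear instability of the Akhmediev breather, \emph{Nonlinearity} 34 (2021), 8331--8358.
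\bibitem{GSc1} P. G. Grinevich and M. U. Schmidt, Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations, \emph{Physica D} 87 (1995), 73--98.
\bibitem{GSc2} P. G. Grinevich and M. U. Schmidt, Closed curves in $\R^3$: a characterization in terms of curvature and torsion, the Hasimoto map and periodic solutions of the filament equation, arXiv:dg-ga/9703020.
\bibitem{HP} M. Haragus and D. Pelinovsky, Linear instability of breathers for the focusing nonlinear Schr\"odinger equation, arXiv:2112.14426.
\bibitem{Ha} H. Hasimoto, A soliton on a vortex filament, \emph{J. Fluid Mech.} 51 (1972), 477--485.
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{IL} T. Ivey and S. Lafortune, Stability of closed solutions to the VFE hierarchy with application to the Hirota equation, arXiv:1606.08739. Statements and numbering refer to the arXiv version.
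\bibitem{KT} T. Kappeler and P. Topalov, Arnold--Liouville theorem for integrable PDEs: a case study of the focusing NLS equation, arXiv:2002.11638.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{Kr} I. M. Krichever, Perturbation theory in periodic problems for two-dimensional integrable systems, \emph{Sov. Sci. Rev. C Math. Phys.} 9 (1992).
\bibitem{La} J. Langer, Recursion in curve geometry, \emph{New York J. Math.} 5 (1999), 25--51.
\bibitem{LP} J. Langer and R. Perline, Poisson geometry of the filament equation, \emph{J. Nonlinear Sci.} 1 (1991), 71--93.
\bibitem{MO} D. W. McLaughlin and E. A. Overman II, Whiskered tori for integrable PDE's: chaotic behavior in near integrable PDE's, \emph{Surveys Appl. Math.} 1 (1995), 83--203.
\bibitem{OS} A. Yu. Orlov and E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, \emph{Lett. Math. Phys.} 12 (1986), 171--179.
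\bibitem{Ya} J. Yang, Complete eigenfunctions of linearized integrable equations expanded around an arbitrary solution, arXiv:nlin/0506037.
\end{thebibliography}

\end{document}
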